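\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\F}{\mathbb{F}}

\title{Verbal subgroups of centralizers of coprime automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite groups, automorphisms, centralizers, multilinear commutators, graded Lie algebras}
\subjclass[2020]{Primary 20D45; Secondary 20F12, 20F40}

\begin{document}
\begin{abstract}
Let $w$ be a multilinear commutator word of weight $n$, and let an elementary abelian group $A$ of order $p^k$ act on a finite $p'$-group $G$. Suppose that $w(C_G(a))$ is nilpotent of class at most $c$ for every $a\in A^{\#}$.

If $k\geq n+2$, then $w(G)$ is nilpotent, and its class is bounded by an explicit function of $c$, $n$ and $p$.

The condition $k\geq n+2$ is best possible for every $w$ and every $p$. Moreover, for any fixed $k$ and all large $c$ the class of $w(G)$ can exceed $c^p$.

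The existence of a bound was previously known for the lower central words and the derived words.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $A$ acts by automorphisms on a finite group $G$ of coprime order. We write $C_G(B)$ for the subgroup of fixed points of a subset $B$ of $A$, and $A^{\#}$ for $A\setminus\{1\}$. When $A$ is an elementary abelian $p$-group of large rank, $G$ tends to inherit the properties shared by the centralizers $C_G(a)$, $a\in A^{\#}$. Here the property in question is nilpotency of a verbal subgroup, and we determine exactly how large the rank must be.

The first results of this type are due to Ward. In rank at least $3$, nilpotency passes from the centralizers to $G$ \cite{W1}. In rank at least $4$, it passes from the groups $C_G(a)'$ to $G'$ \cite{W2}. Shumyatsky \cite{Sh} bounded the class in both situations and proposed a conjecture covering all terms of the lower central and derived series. Acciarri and Shumyatsky \cite{AS2} confirmed it. They showed that if $|A|=p^k$ with $k\geq3$ and all the groups $\gamma_{k-2}(C_G(a))$ have class at most $c$, then $\gamma_{k-2}(G)$ is nilpotent of class bounded in terms of $c$, $k$ and $p$. They proved the same for the $d$th derived groups when $2^d+2\leq k$.

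Subsequently de Melo and Shumyatsky \cite{MS} showed that, if the centralizers themselves have class at most $c$, then $A$ may be any group of exponent $p$ and order at least $p^3$. Further acting groups were treated under this hypothesis by Caldeira and de Melo \cite{CM}.

Recall that a single variable is a \emph{multilinear commutator} of weight $1$, and that if $u$ and $v$ are multilinear commutators in disjoint sets of variables, then so is $[u,v]$. The weight is the number of variables. The theorems of \cite{AS2} concern the words $\gamma_n$, of weight $n$, and $\delta_d$, of weight $2^d$. Our main result covers all multilinear commutators.

\begin{thm}\label{main}
Let $w$ be a multilinear commutator of weight $n$, and let $A$ be an elementary abelian group of order $p^k$, where $k\geq n+2$, acting on a finite $p'$-group $G$. If $w(C_G(a))$ is nilpotent of class at most $c$ for every $a\in A^{\#}$, then $w(G)$ is nilpotent of class at most
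$$2^{(cp^{n+2})^{3np}}.$$
\end{thm}

Throughout, $c$ is a positive integer. The next theorem shows that the hypothesis on $A$ is the right one.

\begin{thm}\label{sharp}
Let $w$ be a multilinear commutator of weight $n$, and let $A$ be one of the following groups:
\begin{enumerate}
\item[\emph{(i)}] the elementary abelian group of order $p^{n+1}$;
\item[\emph{(ii)}] for $p$ odd and $n\geq2$, the direct product of the nonabelian group of order $p^3$ and exponent $p$ with the elementary abelian group of order $p^{n-1}$.
\end{enumerate}
Then $A$ acts on a finite $p'$-group $G$ so that $w(C_G(a))$ is abelian for every $a\in A^{\#}$ while $w(G)$ is not nilpotent. One can also arrange instead that $G$ is nilpotent and the class of $w(G)$ is arbitrarily large.
\end{thm}

Thus $n+2$ is the exact threshold for every word and every prime. In particular, the exponential condition $k\geq 2^d+2$ in \cite{AS2} cannot be relaxed. Examples as in (i) are familiar for $n=1$; see, for instance, \cite{AS3}. The group in (ii) has exponent $p$ and order $p^{n+2}$, so the direct analogue of the theorem of \cite{MS} fails in every weight $n\geq2$.

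We also obtain lower bounds for the class. Let $f(c,k,p,w)$ be the largest class that $w(G)$ can have under the hypotheses of Theorem \ref{main}.

\begin{thm}\label{lower}
Let $w$ be a multilinear commutator of weight $n$.
\begin{enumerate}
\item[\emph{(i)}] We have $f(c,n+2,p,w)\geq\lfloor (c-1)/2\rfloor\,p^n$.
\item[\emph{(ii)}] For fixed $p$ and $k\geq n+2$ we have $f(c,k,p,w)>c^p$ for all sufficiently large $c$.
\end{enumerate}
\end{thm}

Consequently none of the parameters $c$, $k$, $p$ can be removed from the bounds in \cite{AS2}, and those bounds cannot be polynomials in $c$ of degree independent of $p$. The true order of growth of $f$ is not determined here. We do not know whether $f$ is bounded by a polynomial in $c$ when the other parameters are fixed.

The proof of Theorem \ref{main} follows the general plan of \cite{Sh,AS2}: first solubility, then nilpotency, and finally a Lie ring argument. The $A$-special subgroups of \cite{AS1,AS2}, which are designed for $\gamma_n$ and $\delta_d$, are replaced by a generation result valid for all multilinear commutators. It is proved in Section 2, along with the Lie-theoretic lemmas that we need. Section 3 contains the proof of Theorem \ref{main}, and Section 4 the examples that give Theorems \ref{sharp} and \ref{lower}.

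\section{Preliminaries}

In this section $A$ is a finite elementary abelian $p$-group acting on a finite $p'$-group $G$. Call an element $x\in G$ \emph{basic} if $|A:C_A(x)|\leq p$. The following facts are standard (see \cite[5.3.16, 6.2.2, 6.2.4]{GO}).

\begin{lemma}\label{coprime}
\begin{enumerate}
\item For an $A$-invariant normal subgroup $N$ of $G$, every fixed point of $A$ in $G/N$ is the image of a fixed point in $G$.
\item Every $A$-invariant subgroup of $G$ is generated by basic elements.
\end{enumerate}
\end{lemma}

We also use a consequence of the soluble signalizer functor theorem \cite{Gla}.

\begin{thm}\label{signalizer}
If $|A|\geq p^3$ and $C_G(a)$ is soluble for all $a\in A^{\#}$, then $G$ is soluble.
\end{thm}

Let $w=w(x_1,\dots,x_n)$ be a multilinear commutator, its variables being numbered from left to right. For normal subgroups $N_1,\dots,N_n$ of $G$, let $w(N_1,\dots,N_n)$ be the iterated commutator subgroup formed according to $w$. It lies in each $N_i$, and $w(G,\dots,G)$ is the verbal subgroup $w(G)$. Induction on $n$ gives $G^{(n-1)}\leq w(G)$. Together with the three subgroup lemma, it also gives
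\begin{equation}\label{three}
[w(N_1,\dots,N_n),K]\leq\prod_{i=1}^n w(N_1,\dots,[N_i,K],\dots,N_n)
\end{equation}
for every normal subgroup $K$. A \emph{basic value} of $w$ on $(N_1,\dots,N_n)$ is an element $w(g_1,\dots,g_n)$ in which each $g_i$ is a basic element of $N_i$.

Series of verbal subgroups whose factors are abelian and generated by word values go back to Fern\'andez-Alcober and Morigi \cite{FM}. We need such a series in which the values are basic. Note that the set of basic elements need not be closed under commutation or conjugation.

\begin{proposition}\label{generation}
Assume that $G$ is soluble, and let $N_1,\dots,N_n$ be $A$-invariant normal subgroups of $G$. There is a series
$$1=P_0\leq P_1\leq\dots\leq P_r=w(N_1,\dots,N_n)$$
of $A$-invariant normal subgroups of $G$ in which each factor $P_i/P_{i-1}$ is abelian and is generated by images of basic values of $w$ on $(N_1,\dots,N_n)$.
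\end{proposition}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $|G|$. For $n=1$ take the derived series of $N_1$ and apply Lemma \ref{coprime}(2). So let $w=[u,v]$, where $u$ has weight $l$. We may assume that $w(N_1,\dots,N_n)\neq1$.

Choose $A$-invariant normal subgroups $M_i\leq N_i$ of $G$ such that $W=w(M_1,\dots,M_n)\neq1$ and $\sum|M_i|$ is as small as possible. Put
$$U=u(M_1,\dots,M_l),\qquad V=v(M_{l+1},\dots,M_n),$$
so that $W=[U,V]\leq U\cap V$. We claim that $W$ centralizes $U$ or $V$.

If $[M_i,V]<M_i$ for all $i\leq l$, then (\ref{three}) and the minimal choice give
$$[W,V]\leq\prod_{i\leq l}\big[u(M_1,\dots,[M_i,V],\dots,M_l),V\big]=1.$$
Likewise $[W,U]=1$ if $[M_j,U]<M_j$ for all $j>l$. In the remaining case there are $i\leq l<j$ with
$$M_i=[M_i,V]\leq V\leq M_j=[M_j,U]\leq U\leq M_i.$$
Then $M_i=V$ is a nontrivial perfect subgroup of the soluble group $G$. This contradiction proves the claim. In particular, $W$ is abelian.

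By induction on $n$, the groups $U$ and $V$ are generated by the sets $X$ and $Y$ of basic values of $u$ and $v$ on the corresponding $M_i$. Let $S$ be the subgroup of $W$ generated by all $[x,y]$ with $x\in X$ and $y\in Y$. These commutators are basic values of $w$. To prove that $S=W$ we may assume, by symmetry, that $[W,U]=1$. For $y\in Y$ the map $x\mapsto[x,y]$ is then a homomorphism from $U$ to $W$, and so its image lies in $S$. Since $S\leq Z(U)$, it follows that $y$ normalizes $S$ and centralizes $U/S$. Hence $[U,V]\leq S$, as required.

Now take $P_1=W$ and apply the inductive hypothesis to $G/W$. By Lemma \ref{coprime}(1), applied to subgroups of $A$, basic elements of $N_i/W$ lift to basic elements of $N_i$. The result follows.
\end{proof}

We turn to Lie algebras. Let $P$ be an $A$-invariant nilpotent subgroup of $G$ and $\omega$ a primitive $p$th root of unity. Put
\begin{equation}\label{lie}
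L=\Big(\bigoplus_{i\geq1}\gamma_i(P)/\gamma_{i+1}(P)\Big)\otimes\mathbb Z[\omega],
\end{equation}
with the bracket induced by commutation in $P$. This Lie algebra has the same class as $P$. Since $p$ acts invertibly on $L$, the eigenspaces of $A$ form a grading $L=\bigoplus_\chi L_\chi$ by the character group of $A$. For $D\leq A$, Lemma \ref{coprime}(1) shows that $C_L(D)$ is spanned by images of elements of $C_P(D)$. Therefore every multilinear commutator law of $C_P(D)$ holds in $C_L(D)$.

For subspaces $X,Y$ of a Lie algebra $L$ we write $[X,{}_mY]$ for $[X,Y,\dots,Y]$, where $Y$ occurs $m$ times. We say that $Y$ has \emph{ad-index at most $m$} if $[L,{}_mY]=0$. The next lemma is a quantitative form of a familiar collection argument (compare \cite{KS,AS2}).

\begin{lemma}\label{collect}
Let $L$ be a Lie algebra graded by an abelian group of order $s$, all of whose components have ad-index at most $e$. Let $K$ be a homogeneous subalgebra. If $\gamma_{c+1}(K)$ has ad-index at most $m$, then $K$ has ad-index at most $csem$.
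\end{lemma}

\begin{proof}
The subspaces $M_j=[L,{}_j\gamma_{c+1}(K)]$ form a chain of $K$-submodules from $M_0=L$ to $M_m=0$. It suffices to show that $[M,{}_{cse}K]=0$ for each factor $M=M_j/M_{j+1}$.

Suppose otherwise. Take the least $r$ for which there are homogeneous elements $x_i\in\gamma_{j_i}(K)$ with $j_1+\dots+j_r\geq cse$ and $[M,x_1,\dots,x_r]\neq0$. As $\gamma_{c+1}(K)$ annihilates $M$, each $j_i$ is at most $c$. So $r\geq se$, and some $e$ of the $x_i$ lie in the same component. Interchanging $x_i$ and $x_{i+1}$ changes the operator on $M$ by a shorter product involving $[x_i,x_{i+1}]$, which is zero by the choice of $r$. We can therefore make those $e$ elements consecutive. The operator is then zero, a contradiction.
\end{proof}

The last lemma of this section is essentially the extension of Kreknin's theorem \cite{Kr} due to Khukhro and Shumyatsky \cite{KS}. We include the argument in order to keep track of the bound.

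\begin{lemma}\label{kreknin}
Let $L=\bigoplus L_i$ be a $\mathbb Z/p\mathbb Z$-graded Lie algebra in which $L_0$ has ad-index at most $m$. Then $L^{(d)}\leq L_0$ for $d=(m+1)^{p-1}-1$.
\end{lemma}

\begin{proof}
For a homogeneous subalgebra $K$ and $0\leq j\leq p-1$, let $S_j(K)$ be the subalgebra generated by the components $K_{j+1},\dots,K_p$, where $K_p=K_0$. Put $d_j=(m+1)^j-1$. We prove by induction on $j$ that $K^{(d_j)}\leq S_j(K)$ for all $K$. The case $j=0$ is trivial, and $j=p-1$ gives the lemma.

Let $j\geq1$ and $g=d_{j-1}+1$. Then $K^{(g)}$ lies in the derived algebra of $S_{j-1}(K)$. So its $j$th component lies in the sum of the subspaces $[K_{p+j-i},K_i]$ with $j\leq i\leq p$. If $j<i<p$, then also $j<p+j-i<p$. Hence
$$(K^{(g)})_j\leq S_j(K)+[K_j,K_0].$$
Apply this to $K,K^{(g)},K^{(2g)},\dots$ in turn. Since $K_0\leq S_j(K)$, the subalgebra $N=K^{(mg)}$ satisfies
$$N_j\leq S_j(K)+[K_j,{}_mK_0]=S_j(K).$$
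Thus $N^{(d_{j-1})}\leq S_{j-1}(N)\leq S_j(K)$. It remains to note that $mg+d_{j-1}=d_j$.
\end{proof}

\section{Proof of the Main Result}

Throughout this section we assume the hypotheses of Theorem \ref{main}. Replacing $A$ by a subgroup, we may suppose that $|A|=p^{n+2}$. For $a\in A^{\#}$ the group $C_G(a)^{(n-1)}$ lies in $w(C_G(a))$, and so has class at most $c$. By Theorem \ref{signalizer}, $G$ is soluble.

Put $P=w(G)$. The letter $B$ will range over the subgroups of order $p^2$ in $A$, and we set $W_B=w(C_G(B))$. Each $W_B$ is $A$-invariant and lies in $w(C_G(b))$ for every $b\in B^{\#}$.

\begin{lemma}\label{fixed}
For every $D\leq A$ the group $C_P(D)$ is generated by the subgroups $C_{W_B}(D)$. In particular, the subgroups $W_B$ generate $P$.
\end{lemma}

\begin{proof}
Any $n$ basic elements are centralized by a subgroup of index at most $p^n$ in $A$. So every basic value of $w$ belongs to some $W_B$. Take the series of $P$ given by Proposition \ref{generation}. The abelian factor $Q=P_i/P_{i-1}$ is the sum of the images $Q_B$ of the subgroups $W_B\cap P_i$. Averaging over $D$ gives $C_Q(D)=\sum_B C_{Q_B}(D)$. By Lemma \ref{coprime}(1), $C_{Q_B}(D)$ is the image of $C_{W_B\cap P_i}(D)$. Hence $C_{P_i}(D)$ is generated by $C_{P_{i-1}}(D)$ and the subgroups $C_{W_B\cap P_i}(D)$. Induction on $i$ completes the proof.
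\end{proof}

\begin{lemma}\label{nilpotent}
The group $P$ is nilpotent.
\end{lemma}

\begin{proof}
We use induction on $|G|$, and may assume that $G\neq1$. Let $M$ be a minimal $A$-invariant normal subgroup of $G$. It is an elementary abelian $q$-group for some prime $q$. The hypotheses pass to $G/M$, so $PM/M$ is nilpotent. Hence so is $P/C_P(M)$.

Let $b\in B^{\#}$. The Hall $q'$-subgroup of the nilpotent group $w(C_G(b))$ is normal in $C_G(b)$, and so it centralizes the normal $q$-subgroup $C_M(b)$. By Lemma \ref{coprime}(2), applied to $B$, the subgroups $C_M(b)$ with $b\in B^{\#}$ generate $M$. Therefore all $q'$-elements of $W_B$ centralize $M$.

By Lemma \ref{fixed}, the nilpotent group $P/C_P(M)$ is now generated by $q$-subgroups, and so it is a $q$-group. Thus $C_M(P)\neq1$, and $C_M(P)=M$ by minimality. Since $P\cap M$ is central in $P$ and $P/(P\cap M)$ is nilpotent, the lemma follows.
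\end{proof}

\begin{lemma}\label{planes}
If $D$ has index $p^2$ in $A$, then the class of $C_P(D)$ is at most $e=p^{2n+1}c^2$.
\end{lemma}

\begin{proof}
For any $E\leq A$ put
$$N_E=\prod_{b\in E^{\#}}\big(w(C_G(b))\cap C_G(E)\big).$$
The factors are $A$-invariant normal subgroups of $C_P(E)$ of class at most $c$. By Fitting's theorem, $N_E$ has class at most $(|E|-1)c$. Moreover, $C_{W_B}(E)\leq N_E$ whenever $B\cap E\neq1$.

A maximal subgroup $F$ of $A$ meets every $B$ nontrivially. By Lemma \ref{fixed} we have $C_P(F)=N_F$, and this group has class at most $l=p^{n+1}c$.

Now consider $D$. If $B\cap D=1$, then $BD=A$ and $C_{W_B}(D)\leq C_P(A)$. So Lemma \ref{fixed} gives
$$C_P(D)=N_D\,C_P(A).$$
In particular, $C_P(D)/N_D$ has class at most $l$. Let $Q$ be a lower central factor of $N_D$. It is generated by images of elements of the groups $C_P(F)$, where $F$ is maximal in $A$. Each of these groups contains $C_P(A)$, whence $[Q,{}_lC_P(A)]=1$. As $N_D$ centralizes $Q$, we get $[Q,{}_lC_P(D)]=1$. The class of $C_P(D)$ is therefore at most $l+l(p^n-1)c\leq e$.
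\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{nilpotent}, it remains to bound the class of the Lie algebra $L$ in (\ref{lie}). Any two characters $\chi,\psi$ of $A$ are trivial on a common subgroup $D$ of index $p^2$. Then $L_\chi$ and $L_\psi$ lie in $C_L(D)$, which has class at most $e$ by Lemma \ref{planes}. Thus $[L_\psi,{}_eL_\chi]=0$, and every $L_\chi$ has ad-index at most $e$. Put
$$h=e|A|=p^{3n+3}c^2,\qquad m=ch^n.$$

Fix $a\in A^{\#}$ and let $K=C_L(a)$. We know that $\gamma_{c+1}(K^{(n-1)})=0$. By Lemma \ref{collect}, $K^{(n-1)}$ has ad-index at most $ch$. Applying the same lemma $n-1$ more times, with $1$ in place of $c$, we see that $K$ has ad-index at most $m$.

The eigenspaces of $a$ form a $\mathbb Z/p\mathbb Z$-grading of $L$ with zero component $K$. By Lemma \ref{kreknin}, $L^{(d)}\leq K$ for $d=(m+1)^{p-1}-1$. So $L^{(d)}$ has ad-index at most $m$. Now apply Lemma \ref{collect} successively to $L^{(d-1)},\dots,L$, using the grading by characters of $A$. It follows that the class of $L$ is at most
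$$mh^d\leq m^{(m+1)^{p-1}}\leq2^{(m+1)^p}.$$
Finally, $m+1\leq p^{3n^2+3n+1}c^{2n+1}\leq(cp^{n+2})^{3n}$.
\end{proof}

\section{Sharpness of the rank and lower bounds for the class}

In this section $q$ is an odd prime different from $p$, and $\F$ is a finite field of characteristic $q$ containing a primitive $p$th root of unity $\omega$. As before, $w$ has weight $n$. We begin with a building block.

\begin{lemma}\label{block}
Let $A_0$ be either
\begin{enumerate}
\item[\emph{(i)}] elementary abelian of order $p^n$, or
\item[\emph{(ii)}] $E\times A_1$, where $p$ is odd, $n\geq2$, $E$ is nonabelian of order $p^3$ and exponent $p$, and $A_1$ is elementary abelian of order $p^{n-2}$.
\end{enumerate}
Then $A_0$ acts on a finite associative $\F$-algebra $R$ with unity, which has an ideal $I$ with $I^2=0$ and an $A_0$-invariant $q$-group $H$ of units, such that
$$1\neq w(H)\leq1+I\quad\text{and}\quad w(C_H(a))=1\ \text{ for all }a\in A_0^{\#}.$$
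\end{lemma}

\begin{proof}
Let $X$ be a finite $\F A_0$-module, to be chosen below, and put
$$J=\sum_{a\in A_0^{\#}}C_X(a)^{\otimes n}\leq X^{\otimes n}.$$
Our choice will give $J=0$ if $n=1$. Let $R$ be the quotient of the tensor algebra of $X$ by $J$ and all terms of degree greater than $n$. Let $I$ be its component of degree $n$, and let $H$ be the group of elements with constant term $1$.

Write $\widetilde w$ for the Lie polynomial obtained by reading each bracket of $w$ as $xy-yx$. If $h_i\in H$ has linear part $\eta_i\in X$, then comparison of the lowest terms gives
$$w(h_1,\dots,h_n)=1+\widetilde w(\eta_1,\dots,\eta_n)\in1+I.$$
If all $h_i$ are fixed by some $a\neq1$, then so are all $\eta_i$, and this value is $1$. It remains to find $X$ and $\xi_1,\dots,\xi_n\in X$ with $\widetilde w(\xi_1,\dots,\xi_n)\notin J$.

In case (i), let $X$ have a basis $\xi_1,\dots,\xi_n$ of eigenvectors whose characters generate the character group of $A_0$. For $a\neq1$ the space $C_X(a)$ is spanned by a proper subset of this basis. So the coefficient of $\xi_1\otimes\dots\otimes\xi_n$ vanishes on $J$. In $\widetilde w(\xi_1,\dots,\xi_n)$ it equals $1$.

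In case (ii), choose $i$ so that $[x_i,x_{i+1}]$ is a subword of $w$. Let $Y=\F^p$ be the faithful $E$-module on which two generators act as $\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$ and as the cyclic shift. Nontrivial central elements of $E$ act as nontrivial scalars. A noncentral element is conjugate to its own multiple by $\omega$, and so has $p$ distinct eigenvalues. Hence $\dim C_Y(y)\leq1$ for all $y\in E^{\#}$. Put
$$X=Y\oplus\bigoplus_{j\neq i,i+1}\F\xi_j.$$
Here $A_1$ centralizes $Y$, the group $E$ centralizes the $n-2$ vectors $\xi_j$, and $A_1$ acts on these vectors by characters that generate its character group. Let $\xi_i,\xi_{i+1}$ be two members of a basis of $Y$.

Define a linear form $\lambda$ on $X^{\otimes n}$ as the coefficient of $\xi_1\otimes\dots\otimes\xi_n$ minus the coefficient of the same tensor with $\xi_i$ and $\xi_{i+1}$ interchanged. Let $1\neq a=(y,b)\in E\times A_1$. If $b\neq1$, one of the coordinates $\xi_j$ with $j\neq i,i+1$ vanishes on $C_X(a)$. If $b=1$, the projection of $C_X(a)$ to $Y$ has dimension at most $1$. In both cases $\lambda$ vanishes on $C_X(a)^{\otimes n}$. On the other hand, $\lambda(\widetilde w(\xi_1,\dots,\xi_n))=2\neq0$.
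\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $A=A_0\times\langle a_0\rangle$, where $A_0$ is as in Lemma \ref{block} and $a_0$ has order $p$. Let $H=H_1\times\dots\times H_N$ be a product of $N\geq1$ copies of the group given by that lemma. Let $M$ be the group algebra of $H$ over a finite field $\mathbb K$ containing a primitive $p$th root of unity $\zeta$. Form $G=M\rtimes H$, with $H$ acting by right multiplication. The group $A_0$ acts naturally on $G$. We let $a_0$ centralize $H$ and act on $M$ as multiplication by $\zeta$.

If $1\neq a\in\langle a_0\rangle$, then $C_G(a)=H$, and $w(H)$ is abelian. If $a\notin\langle a_0\rangle$, then $w(C_H(a))=1$, so $w(C_G(a))$ lies in the abelian group $M$.

Choose $1\neq z_i\in w(H_i)$. Since $w(G)$ is normal, it contains $[M,z_1]$. Suppose first that the characteristic of $\mathbb K$ is not $q$. Then $z_1-1$ is not nilpotent in $M$, and hence $w(G)$ is not nilpotent. If instead $\mathbb K=\F$, then $G$ is a $q$-group, and
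$$[M,z_1,\dots,z_N]=M(z_1-1)\cdots(z_N-1)\neq0.$$
So $w(G)$ has class at least $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}\emph{(i)}]
Let $|A|=p^{n+2}$. There are $p^n$ subgroups of order $p^2$ in $A$ such that every $a\in A^{\#}$ lies in at most two of them. Indeed, for $n=1$ take the planes $x+\mu y+\mu^2z=0$ in $\F_p^3$, where $\mu\in\F_p$. For $n\geq2$ identify $A$ with $\F_{p^n}\oplus U$, where $U$ is a two-dimensional $\F_p$-subspace of $\F_{p^n}$, and take the subgroups $\{(\mu u,u)\mid u\in U\}$, where $\mu\in\F_{p^n}$.

We may assume that $c\geq3$. Repeat each of these subgroups $\lfloor(c-1)/2\rfloor$ times to get a list $B_1,\dots,B_N$. Every $a\in A^{\#}$ lies in at most $c-1$ members of the list. Let $R_i,I_i,H_i$ be given by Lemma \ref{block}(i) for $A/B_i$, and put
$$M=R_1\otimes\dots\otimes R_N,\qquad G=M\rtimes(H_1\times\dots\times H_N).$$
The $H_i$ act by right multiplication, and $A$ acts diagonally.

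For $a\in A^{\#}$ we have $w(C_G(a))\leq MZ$, where $Z=\prod_{i:\,a\in B_i}w(H_i)$ is abelian. The elements $z-1$, $z\in Z$, lie in a sum of at most $c-1$ ideals of $M$ with zero square. So $[M,{}_cZ]=0$, and $MZ$ has class at most $c$. On the other hand, for $1\neq z_i\in w(H_i)$ we have $(z_1-1)\otimes\dots\otimes(z_N-1)\neq0$. As in the preceding proof, $w(G)$ has class at least $N$.
\end{proof}

For part (ii) we use the triangular derivations of a truncated polynomial ring. Over the prime field they form the Lie algebra associated with a Sylow $q$-subgroup of the symmetric group of degree $q^d$; see \cite{SN}. The group on which $A$ will act is a different one. It is obtained from the algebra by the standard device of adjoining commuting variables with zero square.

\begin{proof}[Proof of Theorem \ref{lower}\emph{(ii)}]
The group $A$ has $s=(p^k-1)/(p-1)$ maximal subgroups. Each $a\in A^{\#}$ lies in $s_0=(p^{k-1}-1)/(p-1)$ of them, and $s=ps_0+1$. For $r\geq1$ put $d=rs$; note that $d>n$. Choose characters $\chi_1,\dots,\chi_d\colon A\to\F^*$ so that each maximal subgroup is the kernel of exactly $r$ of them. Let $A$ act on
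$$\mathcal O=\F[t_1,\dots,t_d]/(t_1^q,\dots,t_d^q)$$
by $t_i\mapsto\chi_i(a)t_i$. Let $T$ be the span of the derivations $t^\alpha\partial_i$, where $\partial_i=\partial/\partial t_i$ and the monomial $t^\alpha$ involves only $t_1,\dots,t_{i-1}$. This is a Lie algebra, since
$$[t^\alpha\partial_i,t^\beta\partial_j]=t^\alpha\partial_i(t^\beta)\,\partial_j\qquad(i\leq j).$$
The group $A$ acts on $T$ by conjugation.

\smallskip
\emph{Step 1. For $a\in A^{\#}$ the class of $C_T(a)$ is less than $c_r=p^2q^2d^3q^{rs_0}$.}

Write $\chi_j(a)=\omega^{\theta_j}$ with $0\leq\theta_j<p$. Exactly $rs_0$ of the $\theta_j$ vanish. The algebra $C_T(a)$ is spanned by those $t^\alpha\partial_i$ for which $\sum\alpha_j\theta_j\equiv\theta_i\pmod p$. Since $0\leq\theta_i<p$, this congruence forces $\sum\alpha_j\theta_j\geq\theta_i$.

To a monomial $t^\beta\in\mathcal O$ attach the triple
$$\Big(-\sum_j\theta_j\beta_j,\quad\sum_jj\,\theta_j\beta_j,\quad\sum_{j:\,\theta_j=0}q^j\beta_j\Big).$$
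We claim that $t^\alpha\partial_i\in C_T(a)$ sends $t^\beta$ either to $0$ or to a multiple of a monomial with a lexicographically smaller triple. If $\sum\alpha_j\theta_j>\theta_i$, the first entry decreases. If $\sum\alpha_j\theta_j=\theta_i>0$, the first entry is unchanged and the second decreases, because $\alpha_j=0$ for $j\geq i$. If $\sum\alpha_j\theta_j=\theta_i=0$, the first two entries are unchanged and the third decreases, because $\sum_{j<i}(q-1)q^j<q^i$.

The three entries take at most $pqd$, $pqd^2$ and $q^{rs_0}$ values, respectively. So any product of $c_r$ operators from $C_T(a)$ is zero, which proves Step 1.

\smallskip
\emph{Step 2. The span $w(T)$ of the $w$-values in $T$ satisfies $\gamma_l(w(T))\neq0$ for $l=q^{d-n}$.}

Let $T_j$ be the subalgebra spanned by those $t^\alpha\partial_i\in T$ that involve only indices at least $j$. For $D\in T_{j+1}$ we have $D=[\partial_j,t_jD]$, so $T_{j+1}\leq[T_j,T_j]$. Hence $T_n\leq T^{(n-1)}\leq w(T)$.

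Number the monomials $t^\beta$ in $t_n,\dots,t_{d-1}$ by the integers $\sum_j\beta_jq^{j-n}$, which run from $0$ to $l-1$. If $t^\beta\neq1$ and $i$ is the least index with $\beta_i\neq0$, then
$$[t_n^{q-1}\cdots t_{i-1}^{q-1}\partial_i,\ t^\beta\partial_d]=\beta_i\,t^{\beta'}\partial_d,$$
where $t^{\beta'}$ is the predecessor of $t^\beta$. Starting from the last monomial and taking $l-1$ such steps, we get $\partial_d\in\gamma_l(T_n)$.

\smallskip
\emph{Step 3. Passing to a group.}

Put $N=nl$ and $\Lambda=\F[\varepsilon_1,\dots,\varepsilon_N]/(\varepsilon_1^2,\dots,\varepsilon_N^2)$. For $D\in T$ and a nonempty set $S\subseteq\{1,\dots,N\}$, let
$$g_S(D)=1+\varepsilon_SD\in\Lambda\otimes\operatorname{End}_{\F}(\mathcal O),\qquad\text{where }\varepsilon_S=\prod_{i\in S}\varepsilon_i.$$
These elements generate a finite $q$-group $G$, on which $A$ acts by the rule $g_S(D)^a=g_S(D^a)$. We have $g_S(D)g_S(D')=g_S(D+D')$ and
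\begin{equation}\label{comm}
[g_S(D),g_{S'}(D')]=
\begin{cases}
g_{S\cup S'}([D,D'])&\text{if }S\cap S'=\emptyset,\\
1&\text{otherwise.}
\end{cases}
\end{equation}

Order the sets $S$ so that their sizes do not decrease. By the above relations, every element of $G$ can be collected into an ordered product $\prod_Sg_S(D_S)$. The coefficient of $\varepsilon_S$ in this product is $D_S$ plus an expression in the $D_{S'}$ with $S'\subsetneq S$. So the $D_S$ are uniquely determined. It follows that $C_G(a)$ is generated by the elements $g_S(D)$ with $D\in C_T(a)$. By (\ref{comm}) and Step 1, the class of $C_G(a)$ is less than $c_r$ for every $a\in A^{\#}$.

Let $v=[w,\dots,w]$ be formed from $l$ copies of $w$ in disjoint variables. By Step 2, $v(D_1,\dots,D_N)\neq0$ for some $D_i\in T$. By (\ref{comm}), the value of $v$ at $g_{\{1\}}(D_1),\dots,g_{\{N\}}(D_N)$ is nontrivial. So $w(G)$ has class at least $l$, and we have proved that
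$$f(c_r,k,p,w)\geq q^{rs-n}.$$

Finally, given a large $c$, choose $r$ with $c_r\leq c<c_{r+1}$. As $ps_0=s-1$, there is a constant $C$ independent of $r$ such that
$$c^p<c_{r+1}^{\,p}\leq Cr^{3p}q^{r(s-1)}.$$
For large $r$ the right-hand side is less than $q^{rs-n}$, which is at most $f(c,k,p,w)$. The proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} C. Acciarri and P. Shumyatsky, Fixed points of coprime operator groups, \emph{J. Algebra} \textbf{342} (2011), 161--174.

\bibitem{AS3} C. Acciarri and P. Shumyatsky, Double automorphisms of graded Lie algebras, \emph{J. Algebra} \textbf{387} (2013), 1--10.

\bibitem{AS2} C. Acciarri and P. Shumyatsky, Centralizers of coprime automorphisms of finite groups, \emph{Ann. Mat. Pura Appl.} \textbf{193} (2014), 317--324; arXiv:1112.5880.

\bibitem{CM} J. Caldeira and E. de Melo, Non-metacyclic groups acting with nilpotent centralizers, arXiv:2305.07177.

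\bibitem{FM} G. A. Fern\'andez-Alcober and M. Morigi, Outer commutator words are uniformly concise, \emph{J. London Math. Soc.} \textbf{82} (2010), 581--595.

\bibitem{Gla} G. Glauberman, On solvable signalizer functors in finite groups, \emph{Proc. London Math. Soc.} (3) \textbf{33} (1976), 1--27.

\bibitem{GO} D. Gorenstein, \emph{Finite Groups}, Harper \& Row, New York, 1968.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, On fixed points of automorphisms of Lie rings and of locally finite groups, \emph{Algebra i Logika} \textbf{34} (1995), 706--723.

\bibitem{Kr} V. A. Kreknin, Solvability of Lie algebras with a regular automorphism of finite period, \emph{Dokl. Akad. Nauk SSSR} \textbf{150} (1963), 467--469.

\bibitem{MS} E. de Melo and P. Shumyatsky, Finite groups and their coprime automorphisms, \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 3755--3760.

\bibitem{Sh} P. Shumyatsky, Finite groups and the fixed points of coprime automorphisms, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 3479--3484.

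\bibitem{SN} V. I. Sushchansky and N. V. Netreba, Wreath product of Lie algebras and Lie algebras associated with Sylow $p$-subgroups of finite symmetric groups, \emph{Algebra Discrete Math.} (2005), no.~1, 122--132.

\bibitem{W1} J. N. Ward, On finite groups admitting automorphisms with nilpotent fixed-point group, \emph{Bull. Austral. Math. Soc.} \textbf{5} (1971), 281--282.

\bibitem{W2} J. N. Ward, On finite soluble groups and the fixed-point groups of automorphisms, \emph{Bull. Austral. Math. Soc.} \textbf{5} (1971), 375--378.

\end{thebibliography}

\end{document}
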